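# Immiscible two-component Bose condensates: a phase-separated normal fluid without rotation, and first-order mixing with it

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two theorems on the three-dimensional lattice Ginzburg-Landau model of an immiscible Bose mixture. Simulations had found a single first-order transition in the absence of rotation, and an intermediate phase-separated normal fluid under rotation at sufficiently strong repulsion. We show that for weak transverse hopping $t$ the phase-separated normal fluid exists for every immiscible coupling and every rotation rate, including zero. It covers a temperature range whose endpoints differ by a factor of at least $c/[\sqrt t\ln(1/t)]$. For isotropic hopping and very strong repulsion, we show that the mixing transition is first order and remains so under slow rotation. We determine its temperature, latent heat and order-parameter jump asymptotically.

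## I. Introduction

A mixture of two hyperfine states is one of the simplest systems in which a discrete and a continuous symmetry break together. Feshbach resonances control its interactions, and optical lattices control its geometry. When the ratio $\lambda$ of inter- to intra-component repulsion exceeds one, the ground state selects one component, breaking $\mathbb Z_2$, and a phase for that component, breaking U(1).

Galteland, Babaev and Sudbø [1] simulated the loss of these orders on heating. Without rotation they found one first-order transition. With $f=1/32$ vortices per plaquette and $\lambda\gtrsim1.3$, the transition split, and a normal fluid with a density imbalance appeared in between (their region IV).

The non-rotating problem has since been analysed by the renormalization group [2] and in mean-field models [3]. An imbalanced normal state at strong repulsion is predicted by mean-field and Hartree-Fock theory [3,4]. Studies of related two-component models, however, found no such state without additional ingredients [5]. The standard proofs of first-order transitions with a continuous symmetry [6] need reflection positivity in all directions, which rotation destroys. We know of no proof, in the model of Ref. [1], of either region IV or a first-order transition under rotation.

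In this paper we prove both, in the regimes stated in Theorems 1 and 2. Region IV turns out to need neither rotation nor strong repulsion.

The physical mechanisms have precedents. Low dimensionality favours discrete over continuous order [7], and fluctuations of one field can make the ordering of another discontinuous [8]. Our main technical step is a Peierls bound for the rotating system. It uses the contours of Pirogov-Sinai theory [9], but requires no expansion in the dense phase and no knowledge of its vortex structure.

## II. Definitions

### A. Model

Each site of $\Lambda=(\mathbb Z/L\mathbb Z)^3$ carries a field $\psi_x\in\mathbb C^2$, integrated with Lebesgue measure. Put $n_i=|\psi_i|^2$, $N=n_1+n_2$ and $m=n_1-n_2$. The Hamiltonian is

$$H=-\sum_{e=\langle xy\rangle}t_e\,\mathrm{Re}\,\psi_x^\dagger U_{xy}\psi_y+\sum_x\left[\eta(N_x-1)^2+\omega m_x^2\right],\qquad-\eta<\omega<0. \tag{1}$$

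Here $U=e^{-iA}$, with $A=(0,2\pi fx_1,0)$ and $f$ rational. The hopping is $t_e=1$ along the rotation axis $z$, and $t_e=t\in(0,1]$ across it. Reference [1] has $t=1$ and $\eta=5$. Small $t$ describes an array of weakly coupled tubes. The interaction ratio is $\lambda=(\eta-\omega)/(\eta+\omega)$.

Define

$$u=\eta+\tfrac12+t,\qquad n_0=\frac{u}{\eta+\omega},\qquad\kappa=2u(\lambda-1),\qquad K=\beta n_0.$$

After the rescaling $\psi\to\sqrt{n_0}\,\psi$, used from now on, the Boltzmann weight is proportional to $e^{-K\mathcal H}$, where

$$\mathcal H=\sum_et_ek_e+\sum_xW(\psi_x),\qquad k_e=\tfrac12|\psi_x-U_{xy}\psi_y|^2,\qquad W=u(N-1)^2+\kappa n_1n_2. \tag{2}$$

The limit $L\to\infty$ runs through the multiples of a suitable even integer, with $fL\in\mathbb Z$. The positive constants $c,C$ may change from line to line. They never depend on $K$, $t$, $f$ or $L$.

### B. Ground state symmetry

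The potential $W$ vanishes on two circles, $\mathcal C_+=\{(e^{i\theta},0)\}$ and $\mathcal C_-=\{(0,e^{i\theta})\}$. The model is invariant under separate phase rotations of the two components, and under their exchange, which swaps the circles. It is also invariant under magnetic translations, that is, lattice translations followed by a gauge transformation.

### C. Observables

We use the imbalance, the one-body density matrix and the energy per site:

$$\Delta=\Big\langle\Big|\,|\Lambda|^{-1}\sum_xm_x\Big|\Big\rangle,\qquad G(x,y)=\langle\psi_x^\dagger\psi_y\rangle,\qquad h=\mathcal H/|\Lambda|.$$

Bounds on these quantities refer to their limit points as $L\to\infty$. A state is *normal* if $G$ decays exponentially in all directions, including along the rotation axis. At $f=0$ the condensate density is $|\Lambda|^{-2}\sum_{x,y}G(x,y)$.

### D. Details of the inequalities used

*Chessboard estimate* [10]. For every $f$, the model is reflection positive in lattice planes normal to $z$. Let $2\ell$ divide $L$, and let $\mathcal A_j$ be a reflection-symmetric event in the slab $j\ell\le z\le(j+1)\ell$. Then

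$$\mathbb P\Big(\bigcap_j\mathcal A_j\Big)\le\prod_j\mathbb P(\mathcal A_j\text{ holds in every slab})^{\ell/L}. \tag{3}$$

*Gaussian domination* [11]. For any in-plane interactions that do not depend on $z$,

$$\langle|\psi_x-\psi_{x+n\hat z}|^2\rangle\le4n/K. \tag{4}$$

At $f=0$, the infrared bound makes the condensate density at least

$$\langle N\rangle-\frac2K\int\frac{d^3q/(2\pi)^3}{1-\cos q_z+t(2-\cos q_x-\cos q_y)}\ \ge\ \langle N\rangle-\frac C{K\sqrt t}. \tag{5}$$

*One-component inequalities.* A ferromagnetic complex $|\phi|^4$ model with couplings $J$ obeys Ginibre's inequalities [12]. Its two-point function $G_*$ also obeys the Simon-Lieb inequality [13],

$$G_*(x,y)\le\sum_{v\in S,\ v'\notin S}G_S(x,v)\,J_{vv'}\,G_*(v',y),\qquad x\in S,\ y\notin S. \tag{6}$$

Here $G_S$ is computed with the couplings that leave $S$ removed.

*Shearer's inequality* [14]. Let $\mathrm{Ent}_X(P)$ be the relative entropy of the marginal of $P$ on $X$ with respect to a product measure. If sets $X_j$ cover every site exactly $n$ times, then $\sum_j\mathrm{Ent}_{X_j}(P)\le n\,\mathrm{Ent}_\Lambda(P)$.

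## III. Phase-separated normal fluid with or without rotation

**Theorem 1.** *Fix $\eta>0$, $\omega\in(-\eta,0)$ and $\delta>0$. There are $c_1,C_1,t_0>0$ such that the following hold for all $t\le t_0$ and all $f$.*

*(a) If $1\le K\le c_1t^{-1/2}$, then $|G(x,y)|\le C\exp[-c|x-y|/(K\ln2K)]$.*

*(b) If $C_1\ln(1/t)\le K\le c_1t^{-1/2}$, then also $\Delta\ge1-\delta$.*

*(c) If $f=0$ and $K\ge C_1t^{-1/2}$, the condensate density is positive.*

Part (c) shows that the upper end of the window in (b) has the correct order at $f=0$. Constants in this section may depend on $\eta$ and $\omega$.

### A. Absence of phase coherence

A *tube* is a line of sites parallel to $z$. Write $k_e=\frac12(N_x+N_y)-\mathrm{Re}\,\psi_x^\dagger U_{xy}\psi_y$, and call the last part the hopping term. A *weakened* model has some hopping terms multiplied by factors in $[0,1]$. The *reference* model $\langle\cdot\rangle_*$ is the one-component model with $\psi_2\equiv0$ and $f=0$. Its field is written $re^{i\theta}$.

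For $K\ge1$, all weakened versions of either model satisfy

$$\langle N_x^2\rangle\le C,\qquad\langle N_x^{1/2}\rangle\ge c. \tag{7}$$

For the first bound, integration by parts gives $K\langle\psi_x\cdot\partial_{\psi_x}\mathcal H\rangle\le4$, so that $\langle N_x^2\rangle\le C+C\max_y\langle N_y\rangle$. This argument allows any bounded on-site and nearest-neighbour quadratic terms.

For the second, fix the other sites and the ratio $n_1/N$ at $x$. Up to a constant, the on-site potential is $-2\eta N+u'N^2$, with $u\le u'\le u+\kappa/4$. By itself it gives $\langle N^{1/2}\rangle\ge c$. The hopping terms, averaged over the phases at $x$, multiply the law of $N$ by an increasing function.

Equations (5) and (7) prove part (c). Part (a) is contained in the next lemma.

**Lemma 1.** *Let $1\le K\le c_1t^{-1/2}$ and let $L$ be large. Condition a weakened model on any set of constraints $|\psi_{x,i}|\le\varepsilon$. Then $|\langle\bar\psi_{x,i}\psi_{y,i}\rangle|$ obeys the bound in (a). If $x$ and $y$ lie on different tubes, it is at most $CK^2t$. If in addition $\psi_{x,i}$ or $\psi_{y,i}$ is constrained, it is at most $C\varepsilon K^2t$.*

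*Proof.* Fix $\psi_2$ and write $\psi_1=\tilde re^{i\tilde\theta}$. Its single-site weights are those of the reference model, multiplied by non-increasing functions of $\tilde r_x$. Its couplings have no larger modulus. Write $\theta_{xy}=\theta_x-\theta_y$, and let $F$ be a product of non-negative, non-decreasing functions of single amplitudes. We claim that

$$|\langle F(\tilde r)e^{i\tilde\theta_{xy}}\rangle|\le\langle F(r)\cos\theta_{xy}\rangle_*. \tag{8}$$

This is the duplication argument of Ref. [12]. For any $\alpha$, integrate $F(r)\cos\theta_{xy}-F(\tilde r)\cos(\tilde\theta_{xy}-\alpha)$ against the product of the two measures. Expand all factors in sums and differences of the two copies. The coefficients are non-negative.

With $\theta=p-q$ and $\tilde\theta=p+q$, each angular factor $\cos\theta_e\pm\cos(\tilde\theta_e-A_e)$ has the form $2g(p)g(q)$. Products of these integrate to squares. Each radial factor is even or odd under $r_x\leftrightarrow\tilde r_x$ and is non-negative for $r_x\ge\tilde r_x$. Products of these also have non-negative integrals. This proves (8).

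The correlation is therefore at most $G_*(x,y)$. If $\psi_{x,1}$ is constrained, take $F=\min(r_x,\varepsilon)r_y$. Ginibre's inequalities and (7) then give the bound

$$\varepsilon\langle r_y\cos\theta_{xy}\rangle_*\le\varepsilon\,G_*(x,y)/\langle r_x\rangle_*\le C\varepsilon\,G_*(x,y).$$

It remains to estimate $G_*$. Let $S$ be an open segment of a tube, and let $x,v\in S$ be $n\ge1$ steps apart. Given the amplitudes, the phase increments in $S$ are independent. The conditional mean of $\cos\theta_{xv}$ is therefore

$$\prod_z\frac{I_1(Kr_zr_{z+1})}{I_0(Kr_zr_{z+1})}\le\exp\Big[-\sum_z\frac c{1+Kr_zr_{z+1}}\Big].$$

Let $Y=\sum r_z^2$, summed from $x$ to $v$. By convexity, $\ln\langle e^Y\rangle$ is at most the mean of $Y$ in the measure tilted by $e^Y$. By (7) this is at most $Cn$. Hence $Y\le(C+1)n$ except with probability $e^{-n}$. Jensen's inequality for the sum, and Cauchy-Schwarz for the exceptional event, give $G_S(x,v)\le Ce^{-cn/K}$.

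Now centre $S$ at $x$ and give it half-length $n$. The coefficients of $G_*(v',y)$ in (6) add up to at most $C(K^2t+Ke^{-cn/K})$. For small $c_1$ and $n=\lceil CK\ln2K\rceil$, this is below $1/2$, and iteration gives the decay. If $y$ lies on another tube, we may take $n$ of order $L$, which gives $G_*(x,y)\le CK^2t$. ∎

### B. Free energy of a domain wall

Let $\mathcal T$ be a set of tubes. Suppose there are $n$ adjacent pairs $(a,b)$ with $a\in\mathcal T$ and $b\notin\mathcal T$. Select all but $n'$ of these pairs. Let $\mathcal W$ be the event that, for each selected pair, $|\psi_2|\le\varepsilon$ all along $a$ and $|\psi_1|\le\varepsilon$ all along $b$.

**Lemma 2.** *For $C\le K\le c_1t^{-1/2}$ and large $L$, with constants independent of $\varepsilon$,*

$$\mathbb P(\mathcal W)\le\exp\left[-K^3t^2L\,(cn-C\varepsilon n-Cn')\right]. \tag{9}$$

*Proof.* The hopping across the boundary contributes $e^X$ to the weight, where

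$$X=Kt\sum_{(a,b)}\sum_z\mathrm{Re}\,\psi_{a,z}^\dagger U_{ab}\psi_{b,z}.$$

Let $Z_s$ be the partition function with $X$ replaced by $sX$. Lemma 1 gives $\partial_s\ln Z_s(\mathcal W)\le CK^3t^2L(\varepsilon n+n')$ for $0\le s\le1$. Since $Z_0(\mathcal W)\le Z_0$, it suffices to prove

$$\ln(Z_1/Z_0)\ge cK^3t^2Ln. \tag{10}$$

At $s=0$ the two sides are independent, and each has its own phase and exchange symmetries.

Choose at least $n/4$ boundary pairs with distinct $a$. Along each such $a$, take $\lfloor L/\ell_0\rfloor$ consecutive intervals $[z_0,z_0+\ell_0]$, where $\ell_0=\lfloor c_0K\rfloor$ and $c_0$ is small. On each interval, substitute

$$\psi_{a,z}\to\exp\Big[i\gamma j\sin\frac{\pi(z-z_0)}{\ell_0}\Big]\psi_{a,z},\qquad j=\mathrm{Im}\,\psi_{a,z_0}^\dagger U_{ab}\psi_{b,z_0}.$$

The fields entering $j$ do not move, so the Jacobian is one. By Jensen's inequality, $\ln(Z_1/Z_0)$ is at least the $s=0$ average of the transformed $X$, minus the average change of the $s=0$ action. We expand in $\gamma$.

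The average of $X$ vanishes, as does the linear change of the action, because both are odd under $\psi\to-\psi$ outside $\mathcal T$. By (7) and independence, the second-order remainders are at most $C\gamma^2(K/\ell_0+Kt\ell_0)$ per interval.

The linear change of $X$ on one interval is $\gamma Kt\sum_{z,b'}\sin[\pi(z-z_0)/\ell_0]\,M_{z,b'}$. Here $b'$ runs over the neighbours of $a$ outside $\mathcal T$. The symmetries give

$$M_{z,b'}=\langle j\,\mathrm{Im}\,\psi_{a,z}^\dagger U_{ab'}\psi_{b',z}\rangle_0=\tfrac14\mathrm{Re}\left[U_{ab}\bar U_{ab'}\langle\psi_{a,z_0}^\dagger\psi_{a,z}\rangle_0\langle\psi_{b',z}^\dagger\psi_{b,z_0}\rangle_0\right].$$

For $b'=b$ the gauge field cancels. By (4) and (7), both correlations lie within $C\sqrt{c_0}$ of a mean density that is at least $c$. Thus $M_{z,b}\ge c$ once $c_0$ is small. For $b'\ne b$, Lemma 1 gives $|M_{z,b'}|\le Cc_1^2$, which is negligible for small $c_1$.

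Each interval therefore contributes at least $c\gamma K^2t-C\gamma^2$. The optimal $\gamma$ gives $cK^4t^2$. There are at least $cnL/K$ intervals, which proves (10). ∎

### C. Ising order

Fix $\varepsilon$ small compared with $\delta$ and with the ratio $c/C$ in (9). Constants may now depend on $\varepsilon$. Call a $z$-bond *defective* unless both its ends lie within $\varepsilon$ of the same circle $\mathcal C_\pm$. A defective bond has $k_e+\frac14[W(\psi_x)+W(\psi_y)]\ge c$.

Consider the event that all $z$-bonds of $n$ given tubes are defective. Let $Z'$ be the partition function of the remaining tubes. Dropping the non-negative transverse terms at the given tubes bounds the weight of the event by $Z'(Ce^{-cK})^{nL}$.

For a lower bound on the full partition function, confine the fields on these tubes to within $K^{-1/2}$ of $(1,0)$. Jensen's inequality and (7) give $Z'(cK^{-2}e^{-CKt})^{nL}$. For small $t$ and large $K$, the event thus has probability at most $e^{-cKnL}$. By (3) with $\ell=1$, any $n$ given $z$-bonds are all defective with probability at most $e^{-cKn}$.

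Cut the tubes into *rods* of length $\ell=\lceil t^{-2}\rceil$, with consecutive rods sharing an endpoint. A rod is defective if it contains a defective bond. Otherwise it has a sign $\pm$. For $K\ge C_1\ln(1/t)$,

$$\mathbb P(n\text{ given rods are defective})\le(\ell e^{-cK})^n\le e^{-cKn/2}. \tag{11}$$

Suppose one given rod is $+$ and another is not. They are then separated by a minimal closed surface, each of whose faces has a $+$ rod inside and a non-$+$ rod outside. There are at most $C^n$ such surfaces with $n$ faces. Indeed, the surface is either connected and encloses one of the two rods, or all its components have size of order at least $L/\ell$.

Specify which faces have a defective outer rod, in one of $2^n$ ways. Every face normal to $z$ is of this kind, since rods of opposite sign cannot share an endpoint. There are two cases.

- If at least $\varepsilon n$ faces are of this kind, (11) bounds the probability by $e^{-cKn}$.
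- Otherwise, apply (3), and then (9) to the cross-section of the surface in each slab. The probability is at most $\exp\{-K^3t^2\ell\,[c(1-\varepsilon)-2C\varepsilon]n\}\le e^{-cK^3n/2}$.

Sum over surfaces and use the exchange symmetry. With probability at least $1-e^{-cK}$, any two given sites lie within $\varepsilon$ of the same circle. With (7), this gives

$$\Delta\ge|\Lambda|^{-1}\sum_y\langle\mathrm{sgn}(m_x)\,m_y\rangle\ge1-\delta.$$

This completes the proof of Theorem 1. ∎

## IV. First-order mixing transition in the presence of rotation

We now take $t=1$, the isotropic Hamiltonian of Ref. [1].

**Theorem 2.** *Fix $\eta>0$, $\lambda_1>1$ and $0<\delta<1/4$. There are $f_0>0$ and $\lambda_0$ such that the following hold for $|f|\le f_0$.*

*(a) For every $\lambda\ge\lambda_1$, we have $\Delta\ge1-\delta$ at all sufficiently large $K$.*

*(b) For $\lambda\ge\lambda_0$, there is a first-order transition at a point $K_c$ with*

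$$\left|\frac{uK_c}{\ln\ln\lambda}-1\right|\le\delta.$$

*For $K_c/2\le K<K_c$, the state is normal, $\Delta=0$ and $|\langle h\rangle-u|\le\delta$. For all $K>K_c$, we have $\Delta\ge1-\delta$ and $\langle h\rangle\le\delta$. If $f=0$, the condensate density is at least $1-\delta$ for all $K>K_c$.*

In this section, $c$ and $C$ depend only on $\eta$ and $\lambda_1$. We choose, in this order, a large integer $R$, a small $\varepsilon$, a small $\sigma$, and then a small $f_0$ and a large $K_0$. All estimates hold for $K\ge K_0$, uniformly in $\lambda\ge\lambda_1$.

### A. The three competing states

Attach to each site three independent variables $\xi$, uniform on $[0,1]$, one for each outgoing bond. They will be used in Sec. IV E. Let $\rho$ be the single-site probability measure proportional to $e^{-KW}d\psi\,d\xi$. A site has

- *type 0* if $N\le e^{-2K}$ and all three $\xi$ exceed $e^{-K}$;
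- *type $\pm$* if $\mathrm{dist}(\psi,\mathcal C_\pm)\le1/4$.

Other sites are untyped. Let $\rho_a$ be the $\rho$-probability of type $a$.

Define $v=\kappa n_1n_2$ at sites of type 0, and $v=W$ at all others. Then $N^2\le C(1+v)$ everywhere, $v\ge c$ at untyped sites, and $\mathrm{dist}(\psi,\mathcal C_\pm)^2\le Cv$ at sites of type $\pm$. A bond joining two different types has $k_e\ge1/8$.

There is a constant $0<\nu\le1/2$ such that, for all $\zeta\in\mathcal C_+$,

$$\frac{\rho_0}{\rho_+}\asymp\sqrt K\,e^{-uK}\ln(1+K\kappa e^{-4K}),\qquad\rho(|\psi-\zeta|\le K^{-1/2})\ge\frac{c\rho_+}{\sqrt K},\qquad\int e^{\nu Kv}d\rho\le C. \tag{12}$$

Here $\asymp$ means equality up to bounded factors. To see (12), integrate over $n_1/N$. The unnormalized law of $N$ is comparable to

$$e^{-Ku(N-1)^2}\frac{K\kappa N}{1+K\kappa N^2}\,dN.$$

Its mass on $N\le e^{-2K}$ is comparable to $e^{-uK}\ln(1+K\kappa e^{-4K})$. The remaining mass is at most $CK^{-1/2}$. In the same normalization, the set where $|\psi_1-\zeta_1|\le cK^{-1/2}$ and $n_2\le c/(K\kappa)$ has mass at least $c/K$. The union of these sets over $\zeta$ has mass at least $cK^{-1/2}$. This gives the first two statements.

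For the third, take $\nu=\min(1/2,1/u)$. Halving $\kappa$ changes the masses by bounded factors, and so does halving $u$ on $N>e^{-2K}$. An untyped site with $N\le e^{-2K}$ gains a further factor of at most $e^K$, but its variables $\xi$ have probability at most $3e^{-K}$. This proves (12). In particular, untyped sites are rare, and $\max(\rho_0,\rho_+)\ge1/6$.

For a set of sites $X$ and an event $\mathcal A$, put

$$T_X=\sum_{e\subset X}k_e,\qquad E_X=T_X+\sum_{x\in X}v_x,\qquad Z_X(\mathcal A)=\int_{\mathcal A}e^{-KT_X}d\rho^X.$$

Define $p$ by $Z_\Lambda=e^{p|\Lambda|}$. By (12),

$$Z_X(E_X\ge s)\le C^{|X|}e^{-\nu Ks}. \tag{13}$$

We also have

$$Z_\Lambda(\text{all sites have type }a)\ge(\rho_ae^{-\sigma K})^{|\Lambda|},\qquad\text{and hence}\quad-2\sigma K\le p\le0. \tag{14}$$

For $a=0$ this is immediate. For $a=+$, cut $\Lambda$ into slabs $j\le x_1<j+w_0$, and put $\zeta_x=(e^{2\pi ifjx_2},0)$ in each. The kinetic energy per site is at most $C(w_0^{-1}+f^2w_0^2)$. This is arbitrarily small for large $w_0$ and small $f_0$. Integrating over the balls in (12) around $\zeta_x$ gives (14). This is the only place where $f$ must be small.

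### B. Contours

Divide $\Lambda$ into cubic blocks of side $R$, with $M=L/R$ blocks per side. Two blocks *touch* if they share a face, an edge or a corner. For a union of blocks $X$, let $\|X\|$ be its number of blocks and $|X|$ its number of sites.

A block $B$ is *0-regular* if all its sites have type 0. It is *$\pm$-regular* if $E_B\le R^{9/5}$ and more than half its sites have type $\pm$. This threshold admits vortex lines and excludes interfaces. A block is *$a$-good* if it and its 26 neighbours are $a$-regular. All other blocks are *bad*. A *contour* is a connected component of the bad blocks under touching.

Consider one block, or two sharing a face, with $E\le R^{9/5}$. At most $CR^{9/5}$ of its bonds join a site of type $+$ to a site not of type $+$. By the isoperimetric inequality in a box, one of these two classes has at most $CR^{27/10}$ sites. In particular, a $+$-regular block contains at most $CR^{27/10}$ sites not of type $+$.

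**Lemma 3.** *If $\Gamma$ is a union of contours, touched by $r$ good blocks of type $+$ or $-$, then $E_\Gamma\ge c\|\Gamma\|+cR^{9/5}r$.*

*Proof.* In a connected set with $E<c$, all sites have one type. Hence a block of $\Gamma$ that is not regular has $E\ge c$.

Suppose instead that $B\subset\Gamma$ is $a$-regular. Its $3\times3\times3$ neighbourhood contains two blocks sharing a face, exactly one of which is $a$-regular. Both are bad, so both belong to $\Gamma$. Their union has $E\ge c$. If $a=\pm$, it has $E>R^{9/5}$, since otherwise the isoperimetric bound would make both blocks $a$-regular.

Every $\pm$-good block touching $\Gamma$ touches such a $B$, with $a=\pm$. Each site and bond is counted a bounded number of times. ∎

### C. Free energy of a domain of arbitrary shape

Let $D$ be a union of blocks. Its *rim* consists of those of its blocks that touch $\Lambda\setminus D$. Let $r$ be their number. Let $\mathcal G_a$ be the event that all rim blocks are $a$-regular, and that at most a fraction $\varepsilon/16$ of the blocks of $D$ are not $a$-regular.

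**Lemma 4.** *We have $Z_D(\mathcal G_a)\le2\exp(p|D|+K\gamma_ar)$, with $\gamma_0=C\varepsilon R^2$ and $\gamma_\pm=CR^{17/10}$.*

The volume term contains the exact $p$. An error proportional to $|D|$, however small, would overwhelm the cost of a large contour.

*Proof.* By symmetry, take $a\in\{0,+\}$. We may assume $D\ne\Lambda$.

*Reductions.* On $\mathcal G_a$, at least half of the sites have type $a$. If $\rho_a\le e^{-5\sigma K}$, then

$$Z_D(\mathcal G_a)\le(2\sqrt{\rho_a})^{|D|}\le e^{(p-1)|D|}. \tag{15}$$

Assume from now on that $\rho_a>e^{-5\sigma K}$.

Suppose that more than $\varepsilon|D|/8$ sites are not of type $a$. Then at least $\varepsilon|D|/(16R^3)$ of the $a$-regular blocks contain such a site, so $E_D\ge c\varepsilon|D|/R^3$. By (13) and (14), this part of $\mathcal G_a$ has weight at most $e^{p|D|}$. Call the remaining part $\mathcal G'$. Let $Q$ be the probability measure proportional to $1_{\mathcal G'}e^{-KT_D}\rho^D$.

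*A constrained minimizer.* Define $F_X(P)=\mathrm{Ent}_X(P)+K\langle T_X\rangle_P$, with entropy relative to $\rho^X$. It increases with $X$, and $F_D(Q)=-\ln Z_D(\mathcal G')$.

Call a measure on $\Lambda$ *admissible* if its expected fraction of type-$a$ sites is at least $1-\varepsilon$. Let $F_*|\Lambda|$ be the minimum of $F_\Lambda$ over admissible measures. The Gibbs variational principle and (14) give

$$-p\le F_*\le6\sigma K.$$

The minimizer $P$ is the Gibbs measure with a Lagrange multiplier for the number of type-$a$ sites. It is therefore invariant under magnetic translations. Shearer's inequality for the translates of any set $X$ gives

$$F_X(P)\le F_*|X|. \tag{16}$$

Here we also used that $X$ contains at most $|X|$ bonds in each direction. The entropy inequality and (12) give $\nu K\langle v_x\rangle_P\le\mathrm{Ent}_{\{x\}}(P)+C$. Altogether,

$$\langle k_e\rangle_P+\langle v_x\rangle_P\le C\sigma,\qquad P(x\text{ is not of type }a)\le\varepsilon. \tag{17}$$

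We now insert $Q$ into $P$ and use the minimality of $P$.

*The case $a=0$.* Use $Q$ in $D$ and, independently, $P$ outside. This measure is admissible. By (17), each of the at most $6R^2r$ connecting bonds has mean energy at most $C\varepsilon$. Hence

$$F_*|\Lambda|\le F_D(Q)+F_*(|\Lambda|-|D|)+CK\varepsilon R^2r.$$

Since $F_*\ge-p$, this proves the claim.

*The case $a=+$.* Here the phases must be matched. We average over the position of an interpolating layer, as in De Giorgi's slicing argument. We also average over a branch cut, in the spirit of Ref. [15].

Let $d(x)$ be the sup-norm distance to $\Lambda\setminus D$, and let $w=\lceil R^{3/10}\rceil$. For $1\le j\le R/8$, put

$$O=\{d<j\},\qquad S=\{j\le d\le j+w\},\qquad I=\{d>j+w\}.$$

The layer $S$ lies in the rim, and $|I|\ge|D|/8$.

Draw $\psi$ from $Q$, $\psi'$ from $P$, and $\alpha$ uniformly from $[0,2\pi)$, all independently. Let $\theta$ and $\theta'$ be the phases of the first components. Let $\vartheta_x\in[\alpha,\alpha+2\pi)$ represent $\theta_x-\theta'_x$. For $x\in S$, define

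$$\zeta_x=\left(e^{i\theta'_x+i\chi_x\vartheta_x},0\right),\qquad\chi_x=\begin{cases}(d(x)-j)/w&\text{if }\psi_x\text{ has type }+,\\0&\text{otherwise.}\end{cases}$$

The trial configuration equals $\psi'$ on $O$ and $\psi$ on $I$. At each $x\in S$ it is drawn independently from $\rho$, conditioned to lie within $K^{-1/2}$ of $\zeta_x$.

The expected number of sites not of type $+$ is at most $\varepsilon|O|+\varepsilon|D|/8\le\varepsilon|\Lambda|$, so the trial measure is admissible. By the chain rule, convexity and (12), its relative entropy is at most $\mathrm{Ent}_O(P)+\mathrm{Ent}_I(Q)+6\sigma K|S|$.

We next bound the mean energy of the bonds meeting $S$, per rim block and averaged over $j$. We may replace the fields on $S$ by $\zeta$, at the price of a factor 2 and an error $C/K$ per bond. Below, $k$ and $v$ refer to $\psi$, and $k'$ and $v'$ to $\psi'$.

1. *Bonds inside $S$.* Each costs at most 2. If all four fields involved have type $+$, the branch cut separates $\vartheta_x$ from $\vartheta_y$ with probability at most $C(\sqrt{k_e}+\sqrt{k'_e})$. The mean cost is then at most $C(\sqrt{k_e}+\sqrt{k'_e}+w^{-2})$. The same bound holds if both primed fields have type $+$ and neither unprimed field does.

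   We use the bound 2 in three remaining cases: for the $CR^2$ bonds crossing block faces, for the $CR^{9/5}$ bonds with exactly one unprimed field of type $+$, and when a primed field is not of type $+$. By Cauchy-Schwarz, $\sum\sqrt{k_e}\le CR^{12/5}$ within a rim block. With (17), all these bounds sum to at most $CR^{12/5}$ per block. A bond lies in $S$ for a fraction at most $Cw/R$ of the values of $j$, so the average is at most $CR^{17/10}$.

2. *Bonds from $x\in S$ to $y\in I$.* If $\psi_x$ has type $+$, then $\chi_x=1$ and the cost is at most $C(k_e+v_x)$. In every case the cost is at most $C(1+v_y)$. We use the latter bound for bonds crossing block faces, and at the $CR^{27/10}$ sites not of type $+$. The sum per block is at most $CR^{27/10}$. Each bond occurs for at most one $j$, so the average is at most $CR^{17/10}$.

3. *Bonds from $x\in S$ to $y\in O$.* Here $\chi_x=0$. The bounds in item 2 hold with primed fields, so by (17) the mean cost is at most $C\varepsilon$ per bond.

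For some $j$, minimality and (16) now give

$$F_*|\Lambda|\le F_D(Q)+F_*|O|+6\sigma K|S|+CKR^{17/10}r.$$

Finally, $|S|\le R^3r$ and $|\Lambda|-|O|\ge|D|-R^3r$. Since $\sigma R^3\le1$, the claim follows. ∎

### D. The Peierls bound

A contour is *small* if it fits in a cube of $M/4$ blocks per side, and *large* otherwise. The *hull* of a small contour is the contour together with everything it encloses. We use two standard facts [9,16].

- Hulls are nested or disjoint.
- In each face-connected component of the complement of a small contour, the blocks touching the contour form a connected set.

By the second fact, the blocks touching a small contour from outside are good and share one type. We call it the exterior type.

Call a family $\Gamma$ of contours *closed* if it contains all large contours, and every contour that encloses one of its members. Erase the remaining contours as follows. Paint the hull of each outermost erased contour with its exterior type, and paint all other good blocks with their own type.

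The result is a partition $\pi=(\Gamma,D_0,D_+,D_-)$, which we call a *picture* of the configuration. Different $D_a$ do not touch. The rim blocks of $D_a$ are $a$-good and touch $\Gamma$. Let $r_a\le26\|\Gamma\|$ be their number.

**Lemma 5.** *A given $\pi$ is a picture of the configuration with probability at most $2e^{-\tau\|\Gamma\|}$, where $\tau=cK$.*

*Proof.* We use downward induction on $\|\Gamma\|$. Call $D_a$ *pure* if erased hulls fill at most a fraction $\varepsilon/16$ of it.

If all three domains are pure, each satisfies its event $\mathcal G_a$. Drop the non-negative bond energies between the four parts of $\pi$. Lemmas 3 and 4, with (13) and (14), bound the probability of this case by

$$8\exp\Big[(C+2\sigma K)R^3\|\Gamma\|-cK\|\Gamma\|+CK\varepsilon R^2r_0-K(cR^{9/5}-CR^{17/10})(r_++r_-)\Big].$$

With our order of constants, this is at most $e^{-\tau\|\Gamma\|}$ for $\Gamma\ne\emptyset$. For $\Gamma=\emptyset$, the probability is trivially at most $e^{-\tau\|\Gamma\|}=1$.

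Now suppose some $D_a$ is impure, and put $n=\|D_a\|$. A contour of $s$ blocks has a hull of at most $s^3$ blocks. Hence, for some $s$, the number $k\ge1$ of outermost erased contours of size $s$ in $D_a$ satisfies $k\ge\varepsilon n/(32s^5)$.

Restoring these contours gives a closed family, and so a new picture with $\|\Gamma\|+ks$ bad blocks. The new picture is determined by their positions, their shapes and the types of their interior components. The number of choices is at most

$$\binom nkC^{ks}\le(C/\varepsilon)^{ks}.$$

By induction, the impure case has probability at most

$$6e^{-\tau\|\Gamma\|}\sum_{k,s\ge1}(Ce^{-\tau}/\varepsilon)^{ks}\le e^{-\tau\|\Gamma\|}. \tag{18}$$

Adding the two cases proves the lemma. ∎

### E. Transition from the miscible to the phase-separated state

Apply Lemma 5 to the family of all large contours. The probability that this family is nonempty is at most

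$$2\Big\{\exp\Big[M^3\sum_{s\ge M/4}(Ce^{-\tau})^s\Big]-1\Big\}\longrightarrow0.$$

When there are no large contours, erasing all contours paints $\Lambda$ with a single type $a$, which we call the *sea*. The sea is pure with probability tending to one, because for $\Gamma=\emptyset$ only terms with $ks\ge(\varepsilon M^3/32)^{1/5}$ occur in (18).

By (13) and (14), $E_\Lambda\le C\sigma|\Lambda|$ with probability tending to one, and the exceptional event contributes nothing to $\langle E_\Lambda\rangle/|\Lambda|$ in the limit. In particular, $\langle N_x^2\rangle\le C$. Purity and the energy bound together imply that all but a fraction $\varepsilon$ of the sites have the type of the sea. Thus, with probability tending to one, one of the following holds:

$$\begin{aligned}\text{sea }0:&\quad|h-u|\le C\varepsilon;\\ \text{sea }\pm:&\quad h\le C\varepsilon\quad\text{and}\quad\Big|\,|\Lambda|^{-1}\sum_xm_x\mp1\Big|\le C\varepsilon.\end{aligned} \tag{19}$$

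Moreover, (15) with $D=\Lambda$ excludes the sea $a$ whenever $\rho_a\le e^{-5\sigma K}$. For fixed $\lambda$ and large $K$, (12) therefore excludes the sea 0. This proves part (a).

*The jump.* The limit $\Psi(K)=\lim|\Lambda|^{-1}\ln\int e^{-K\mathcal H}d\psi$ exists [17] and is convex. By the exponential Chebyshev inequality, $h$ concentrates between the one-sided derivatives of $-\Psi$. At every point of differentiability above $K_0$, (19) forces $-\Psi'$ to lie within $C\varepsilon$ of either $0$ or $u$. Since $-\Psi'$ is non-increasing, it switches between these ranges at most once.

Take $K_\pm=(1\pm\delta)u^{-1}\ln\ln\lambda$. At these points, (12) gives

$$\ln(\rho_0/\rho_+)=\mp\delta\ln\ln\lambda+O(\ln K_\pm).$$

For small $\sigma$ and large $\lambda_0$, this excludes the seas $\pm$ at $K_-$ and the sea 0 at $K_+$. We may also assume $K_-/2>K_0$. Hence $\Psi'$ jumps at some $K_c\in[K_-,K_+]$.

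With probability tending to one, the sea is 0 for $K_0<K<K_c$, and $\pm$ for $K>K_c$. Equation (19) gives the stated bounds on $\langle h\rangle$ and the lower bound on $\Delta$. At $f=0$, (5) gives the condensate.

*Symmetry above the transition temperature.* It remains to show that the sea 0 is normal and that its imbalance is exactly zero. We use a cluster representation [18].

Let $\iota$ be either $\psi\to-\psi$ or the exchange of components. Let $\tilde k_e$ be the bond energy after $\iota$ acts on one end. Declare $e$ open if

$$\xi_e<1-\exp[-K\max(\tilde k_e-k_e,0)].$$

A closed bond then has weight $e^{-K\max(k_e,\tilde k_e)}$, which is unchanged when $\iota$ acts on one end. Applying $\iota$ to an open cluster therefore preserves the joint law of fields and bonds. Correlations of $\iota$-odd observables come only from pairs of sites in one cluster.

No bond between two sites of type 0 is open, because $2Ke^{-2K}<e^{-K}$. In the sea 0, every nontrivial cluster thus lies in a single outermost hull. An outermost contour is by itself a closed family, so Lemma 5 gives, uniformly in $x\ne y$,

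$$\mathbb P(x\leftrightarrow y)\le\sum_{s\ge|x-y|_\infty/R}(Ce^{-\tau})^s+o(1).$$

For the sign change, $|G(x,y)|\le C\,\mathbb P(x\leftrightarrow y)^{1/2}$, so the state is normal. For the exchange, the spatial average of $m_x1_{\{N_x\le b\}}$ tends to zero in mean square for every $b$. The truncation changes $\Delta$ by at most $\langle N^2\rangle/b$. Hence $\Delta=0$, and Theorem 2 is proved. ∎

## V. Conclusions

In an array of weakly coupled tubes, the phase-separated normal fluid occurs for every $\lambda>1$ and every rotation rate. Its imbalance is almost complete. The ratio of the highest to the lowest temperature at which it exists diverges as $t\to0$. In terms of scattering lengths, the condition is only $a_{12}/a_{11}>1$. The simulations of Ref. [1] required rotation and $a_{12}/a_{11}\gtrsim1.3$.

In the isotropic model, slow rotation does not mix the components at low temperature for any $\lambda>1$. At very strong repulsion, the thermal mixing transition is first order for a whole interval of rotation rates around zero. It is driven by the entropy of the minority field, which is largest when both densities are small. For $\eta=5$, the value used in Ref. [1], the inverse transition temperature and the latent heat per site obey

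$$\beta_c\sim\frac4{169}\,(5+\omega)\ln\ln\frac{5-\omega}{5+\omega},\qquad Q_{\rm lat}\sim\frac{169}{4(5+\omega)}$$

as $\omega\to-5$ and $f\to0$.

We have not made the constants explicit. The theorems therefore do not cover the simulated points at $t=1$ and $f=1/32$, and do not conflict with them. We have characterized the normal state by the decay of $G$ and have not computed helicity moduli. The striped phase, and vortex-lattice order in the dense phase at $f\ne0$, are not treated here.
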